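\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\rank}{rank}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pmin}{\mathcal{P}_{\min}}

\begin{document}

\title[Dimension bounds for minimal projections]
{A short proof of the dimension bounds for the set of minimal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a $k$-dimensional subspace of an $n$-dimensional real normed space $X$. Kobos and Lewicki proved that the set of minimal projections onto $Y$ has dimension at most $k(n-k)$, and at most $k(n-k)-2$ if $Y$ is not $1$-complemented, both bounds being optimal. For a subspace in general position in a polyhedral space they obtained the bound $k(n-k)-n+1$. We give a short, self-contained proof of these results. The two non-trivial bounds come from the same rank inequality, and one construction gives both extremal examples. We also show that for every subspace of a polyhedral space some minimal projection has at least $k(n-k)+1$ norming pairs.
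\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $X$ is a real normed space of dimension $n$ and $Y \subseteq X$ is a subspace of dimension $k$, where $1 \leq k \leq n-1$. A \emph{projection} is a linear map $P: X \to Y$ that fixes every vector of $Y$. Such a map can be prescribed freely on a complement of $Y$, so the projections form an affine space $\PP(X,Y)$ of dimension $k(n-k)$. By compactness, the operator norm attains its minimum on $\PP(X,Y)$. This minimum $\lambda(Y,X) \geq 1$ is the \emph{relative projection constant}, and the projections attaining it are called \emph{minimal}. They form a compact convex set $\Pmin(X,Y)$, whose dimension is understood as that of its affine hull.

Odyniec \cite{odyniec} showed that the minimal projection is unique if $n=3$, $k=2$ and $\lambda(Y,X)>1$. A complex version is given in \cite{KL2}. Kobos and Lewicki \cite{KL} extended the real theorem to all dimensions by proving the following estimates \cite[Theorems 3.3, 4.3 and 4.6]{KL}.
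\begin{enumerate}
\item Always $\dim \Pmin(X,Y) \leq k(n-k)$, and this is optimal.
\item If $\lambda(Y,X)>1$, then $\dim \Pmin(X,Y) \leq k(n-k)-2$, and this is optimal.
\item If $X$ is polyhedral and $Y$ is in general position (see Section \ref{sectpoly}), then $\dim \Pmin(X,Y) \leq k(n-k)-n+1$.
\end{enumerate}
Our aim is to give a simpler proof of all three statements (Theorems \ref{twrgeneral} and \ref{twrpoly}). We know of no earlier proof other than the original one.

The starting point is the same as in \cite{KL}. There are $l$ pairs $(x_i,f_i)$ of vectors and functionals, forming a so-called Chalmers--Metcalf operator, such that $\dim \Pmin(X,Y) \leq k(n-k)-l+1$. The task is to bound $l$ from below when $\lambda(Y,X)>1$. In \cite{KL} the bound $l \geq 3$ comes from a trace computation. The bound $l \geq n$ is proved separately, by a second trace computation and two eliminations in coordinates. Here both follow from the inequality
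$$l \geq a+b,$$
where $a$ is the rank of the vectors $x_i$ modulo $Y$ and $b$ is the rank of the functionals $f_i$ on $Y$. To estimate $a$ and $b$, we test the pairs against projections with a suitable kernel, which need not be minimal. This gives $a \geq 1$ and $b \geq 2$ for every norm, while general position forces $a=n-k$ and $b=k$. The optimality in (1) and (2) is read off from an $\ell_1$-sum, for which all minimal projections can be listed. At the end we strengthen the result of \cite{KL} on norming pairs, with no need for an approximation argument on the Grassmannian (Theorem \ref{twrpairs}).

We write $B_X$ for the closed unit ball, $\ext B_X$ for the set of its extreme points, $\lin$ for the linear span and $Y^{\perp}$ for the annihilator of $Y$ in $X^*$. We abbreviate $\lambda(Y,X)$ to $\lambda$.

\section{Preliminaries on the Chalmers--Metcalf identity}
\label{sectprelim}

We use three textbook facts of finite-dimensional convexity (see \cite{schneider}). The convex hull of a compact set is compact, and any point outside it can be strictly separated from it by a linear functional. A compact convex set is the convex hull of its extreme points (Minkowski). Every point of $\conv K$ is a convex combination of affinely independent points of $K$ (Carath\'eodory).

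The first lemma is known. Its identity is a form of the theorem of Chalmers and Metcalf \cite{CM} (see also \cite{LS}), and its estimate is \cite[Lemma 2.4]{KL}, which builds on \cite{SW}. Both can be proved at once by working in the linear span of the projections, a device that also appears in \cite{basso}.

\begin{lem}
\label{lemcm}
There are pairs $(x_i,f_i) \in \ext B_X \times \ext B_{X^*}$ and weights $\alpha_i>0$ with sum $1$, where $1 \leq i \leq l$, such that
\begin{equation}
\label{identity}
\sum_{i=1}^{l} \alpha_i f_i(Px_i) = \lambda \quad \text{for every } P \in \PP(X,Y),
\end{equation}
and $\dim \Pmin(X,Y) \leq k(n-k)-l+1$.
\end{lem}

\emph{Proof.} Let $V$ be the space of operators $A: X \to Y$ such that $A|_Y = t(A)\id_Y$ for some scalar $t(A)$. Then $\dim V = k(n-k)+1$ and $t \in V^*$. If $t(A) \neq 0$, then $A/t(A)$ is a projection, so
\begin{equation}
\label{dominated}
\lambda |t(A)| \leq \|A\| \quad \text{for every } A \in V.
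\end{equation}
The functionals $A \mapsto f(Ax)$, with $x \in B_X$ and $f \in B_{X^*}$, form a compact set $K \subseteq V^*$, and $\|A\| = \max_{\varphi \in K} \varphi(A)$. By \eqref{dominated}, no $A \in V$ strictly separates $\lambda t$ from $K$, so $\lambda t \in \conv K$. Expanding each $x$ and $f$ in extreme points and applying Carath\'eodory's theorem, we get a convex combination $\lambda t = \sum_{i=1}^{l} \alpha_i \varphi_i$ with positive weights, in which the functionals $\varphi_i(A)=f_i(Ax_i)$ are affinely independent and all $x_i$, $f_i$ are extreme. This gives \eqref{identity}.

If $P$ is minimal, the numbers $\varphi_i(P)$ are at most $\lambda$ and have weighted mean $\lambda$, so they all equal $\lambda$. In particular, the $\varphi_i$ lie in a hyperplane of $V^*$ that misses the origin, and their affine independence implies linear independence. Thus $\Pmin(X,Y)$ satisfies $l$ independent linear equations in $V$. \qed

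\medskip

From now on we fix the pairs given by Lemma \ref{lemcm} and put
$$E = \lin\{x_1, \ldots, x_l\}, \qquad N = \ker f_1 \cap \ldots \cap \ker f_l,$$
$$a = \dim \big( (E+Y)/Y \big), \qquad b = \dim \lin\{f_1|_Y, \ldots, f_l|_Y\} = k - \dim (N \cap Y).$$

The next lemma drives both upper bounds. Part (a) is an instance of Sylvester's rank inequality, a familiar tool for dependencies among rank-one tensors (see \cite{LP}). Part (c) is equivalent to the real case of \cite[Lemma 4.4]{KL}, which refines results of \cite{cheneymorris} and \cite{LS}.

\begin{lem}
\label{lemrank}
The following hold.
\begin{enumerate}[(a)]
\item $l \geq a+b$.
\item $E \cap Y \neq \{0\}$.
\item If $\lambda>1$, then $N+Y \neq X$.
\end{enumerate}
\end{lem}

\emph{Proof.} (a) Let $y \in Y$ and $h \in Y^{\perp}$. If $P$ is a projection, then so is $x \mapsto Px + h(x)y$. Applying \eqref{identity} to both and subtracting, we get $\sum_i \alpha_i f_i(y) h(x_i)=0$. As $h$ is arbitrary, $\sum_i \alpha_i f_i(y) x_i \in Y$. In other words, the maps
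$$R: Y \to \mathbb{R}^l, \quad Ry = \big(\alpha_i f_i(y)\big)_{i=1}^{l}, \qquad S: \mathbb{R}^l \to X/Y, \quad Sc = \sum_{i=1}^{l} c_i x_i + Y$$
satisfy $SR=0$. Hence $b = \rank R \leq \dim \ker S = l-a$.

(b) Otherwise $E$ is contained in a complement of $Y$. The projection along this complement vanishes at every $x_i$, and \eqref{identity} gives $\lambda=0$, which is false.

(c) Otherwise $N$ contains a complement of $Y$. The projection $P$ along this complement satisfies $f_i \circ P = f_i$ for every $i$, and \eqref{identity} gives $\lambda = \sum_i \alpha_i f_i(x_i) \leq 1$, a contradiction. \qed

\section{Optimal upper bounds for arbitrary norms}
\label{sectgeneral}

Both extremal examples come from the following observation.

\begin{lem}
\label{lemsum}
Suppose that $X = Z \oplus_1 \ell_1^m$, where $Y \subseteq Z$ and $m \geq 0$ (we allow $Z=Y$). Then $\lambda(Y,X)=\lambda(Y,Z)$ and
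$$\dim \Pmin(X,Y) = \dim \Pmin(Z,Y) + km.$$
\end{lem}

\emph{Proof.} Let $e_1, \ldots, e_m$ be the canonical basis of $\ell_1^m$. A projection $P \in \PP(X,Y)$ amounts to a free choice of $P|_Z \in \PP(Z,Y)$ and of $Pe_1, \ldots, Pe_m \in Y$, and
$$\|P\| = \max \{ \|P|_Z\|, \|Pe_1\|, \ldots, \|Pe_m\| \}.$$
So the two constants agree, and $\Pmin(X,Y)$ is affinely isomorphic to $\Pmin(Z,Y) \times (\lambda B_Y)^m$. \qed

\begin{twr}
\label{twrgeneral}
Let $X$ be a real normed space of dimension $n$ and let $Y$ be a subspace of dimension $k$, where $1 \leq k \leq n-1$.
\begin{enumerate}[(a)]
\item We have $\dim \Pmin(X,Y) \leq k(n-k)$. For all $n$ and $k$, equality holds for some $X$ and $Y$.
\item If $\lambda(Y,X)>1$, then $\dim \Pmin(X,Y) \leq k(n-k)-2$. For all $2 \leq k \leq n-1$, equality holds for some $X$ and $Y$ with $\lambda(Y,X)>1$.
\end{enumerate}
\end{twr}

The case $k=1$ does not arise in (b), since then $\lambda=1$ by the Hahn--Banach theorem.

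\medskip

\emph{Proof.} (a) The bound is the dimension of $\PP(X,Y)$. By Lemma \ref{lemsum}, it is attained for $X = Y \oplus_1 \ell_1^{n-k}$.

(b) By Lemmas \ref{lemcm} and \ref{lemrank}(a), it suffices to show that $a \geq 1$ and $b \geq 2$. If $a=0$, then every $x_i$ lies in $Y$, and \eqref{identity} gives $\lambda = \sum_i \alpha_i f_i(x_i) \leq 1$, a contradiction.

Suppose that $b \leq 1$. Number the pairs so that $f_1|_Y$ has the largest norm among the $f_i|_Y$. Then $f_i|_Y = c_i f_1|_Y$ with $|c_i| \leq 1$, and $f_1|_Y \neq 0$ by \eqref{identity}. Hence $\ker f_1$ contains a complement of $Y$. The projection $P$ along it satisfies
$$f_i(Px_i) = c_i f_1(Px_i) = c_i f_1(x_i) \leq 1$$
for every $i$, which again contradicts \eqref{identity}. This proves the bound.

For equality we use a classical hyperplane (see \cite{BC}; the example in \cite{KL} is built on the same equation). Let
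$$Z=\ell_{\infty}^{k+1}, \qquad Y = \{z \in Z : z_1+z_2+z_3=0\}.$$
The projections from $Z$ onto $Y$ are the maps $Pz = z - (z_1+z_2+z_3)u$, where $u \in Z$ and $u_1+u_2+u_3=1$. The norm of $P$ is the largest absolute row sum of its matrix. These sums are
$$|1-u_i|+2|u_i| \geq 1+u_i \quad \text{for } i \leq 3, \qquad 1+3|u_i| \quad \text{for } i>3.$$
Thus $\|P\| \geq \frac{4}{3}$, with equality exactly when $u_1=u_2=u_3=\frac{1}{3}$ and $|u_i| \leq \frac{1}{9}$ for all $i>3$. So $\lambda(Y,Z)=\frac{4}{3}$ and $\dim \Pmin(Z,Y)=k-2$. For $X = Z \oplus_1 \ell_1^{n-k-1}$, Lemma \ref{lemsum} gives $\lambda(Y,X)=\frac{4}{3}$ and
$$\dim \Pmin(X,Y) = k-2+k(n-k-1) = k(n-k)-2. \eqno\qed$$

\section{Polyhedral norms and general position}
\label{sectpoly}

The space $X$ is \emph{polyhedral} if $B_X$ is a polytope. In that case $B_{X^*}$ and $B_Y$ are polytopes too. Consider the finitely many subspaces $Z \subseteq X$ that are either spanned by a subset of $\ext B_X$ or equal to the common kernel of a subset of $\ext B_{X^*}$. Following \cite{KL}, we say that $Y$ is in \emph{general position} if $\dim (Y+Z) = \min (k+\dim Z, n)$ for each of them. Equivalently, each such $Z$ satisfies
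\begin{equation}
\label{general}
Z \cap Y = \{0\} \quad \text{or} \quad Z+Y=X.
\end{equation}
This requires finitely many matrices, formed from bases of $Y$ and $Z$, to have maximal rank. It therefore holds for an open and dense set of $k$-dimensional subspaces $Y$.

As in \cite[Theorem 4.3]{KL}, we handle the case $\lambda=1$ by looking at the facets of $B_Y$.

\begin{twr}
\label{twrpoly}
Let $X$ be a polyhedral space of dimension $n$ and let $Y$ be a subspace of dimension $k$ in general position, where $1 \leq k \leq n-1$. Then
$$\dim \Pmin(X,Y) \leq k(n-k)-n+1 = (k-1)(n-k-1).$$
The minimal projection is unique if $Y$ is a hyperplane, and also if $\lambda(Y,X)=1$.
\end{twr}

\emph{Proof.} Suppose first that $\lambda>1$. Condition \eqref{general} applies to $E$ and to $N$, so parts (b) and (c) of Lemma \ref{lemrank} give $E+Y=X$ and $N \cap Y=\{0\}$. This means that $a=n-k$ and $b=k$. Hence $l \geq n$ by part (a), and Lemma \ref{lemcm} gives the bound. For $k=n-1$ the bound is $0$.

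Now let $\lambda=1$ and let $P$, $Q$ be projections of norm $1$. Fix $g \in \ext B_{Y^*}$ and put
$$Z = \lin \{ x \in \ext B_X : g(Px)=g(Qx)=1 \}.$$
The functionals $g \circ P$ and $g \circ Q$ are at most $1$ on $B_X$ and equal to $1$ on $F=\{y \in B_Y : g(y)=1\}$. Writing a point of $F$ as a convex combination of vertices of $B_X$, we see that it lies in $Z$. Since $F$ is a facet of $B_Y$, it spans $Y$. So $Y \subseteq Z$, and \eqref{general} forces $Z=X$. Therefore $g \circ P = g \circ Q$. As $\ext B_{Y^*}$ spans $Y^*$, we conclude that $P=Q$. \qed

\medskip

A pair $(x,f) \in \ext B_X \times \ext B_{X^*}$ is \emph{norming} for $P$ if $f(Px)=\|P\|$. By \cite[Theorem 4.9]{KL}, every subspace of a polyhedral space admits a minimal projection with at least $n$ norming pairs. The usual vertex argument of linear programming gives more.

\begin{twr}
\label{twrpairs}
Let $X$ be a polyhedral space of dimension $n$ and let $Y$ be any subspace of dimension $k$, where $1 \leq k \leq n-1$. Every extreme point $P$ of $\Pmin(X,Y)$ has at least $k(n-k)+1 \geq n$ norming pairs, even if $(x,f)$ and $(-x,-f)$ are counted as one.
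\end{twr}

\emph{Proof.} Let $V$ and $t$ be as in the proof of Lemma \ref{lemcm}. If $P$ had fewer than $\dim V = k(n-k)+1$ norming pairs up to sign, some non-zero $A \in V$ would satisfy $f(Ax)=0$ for all of them. The other pairs in $\ext B_X \times \ext B_{X^*}$ are finite in number and satisfy $f(Px)<\lambda$. Hence $\|P \pm \varepsilon A\| \leq \lambda$ for small $\varepsilon>0$. By \eqref{dominated} we have $|1 \pm \varepsilon t(A)| \leq 1$, so $t(A)=0$. Then both $P+\varepsilon A$ and $P-\varepsilon A$ are minimal projections, and $P$ is not extreme. \qed

\medskip

Kobos and Lewicki asked whether the bound of Theorem \ref{twrpoly} is optimal for $2 \leq k \leq n-2$. The argument above does not decide this question.

\end{document}
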